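\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}
\newtheorem{informaltheorem}{Informal Theorem}
\newenvironment{prevproof}[2]{\medskip\noindent{\em Proof of #1~\ref{#2}:}}{\hfill$\Box$\medskip}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{Reducing Revenue to Welfare Maximization\\ with Relative Error and Exact Truthfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai, Daskalakis and Weinberg reduced multi-dimensional Bayesian revenue maximization to welfare maximization, under arbitrary feasibility constraints. Their mechanism is only approximately truthful, and it loses an additive term proportional to the largest value. Cai, Oikonomou, Velegkas and Zhao later achieved exact truthfulness, but the additive loss remained.

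We give a reduction whose loss is \emph{multiplicative}. For independent bidders with finitely many types, arbitrary nonnegative valuations and an arbitrary set of outcomes, an $\alpha$-approximation for virtual welfare yields an exactly Bayesian incentive compatible mechanism with revenue at least $(1-\epsilon)\alpha\cdot\opt$. The worst-case running time is polynomial in the total number of types, the bit complexity of the input, $1/\alpha$ and $1/\epsilon$. The allocation rule is a distribution over virtual VCG allocation rules, and each payment always lies between zero and the bidder's realized value.

When the prior can only be sampled, we obtain exact truthfulness with additive error, without the downward-closure assumption that earlier work needed. Finally, we show that time polynomial in $\log(1/\epsilon)$ is impossible unless $\mathrm{P}^{\#\mathrm{P}}=\mathrm{BPP}$, even with three outcomes and two types per bidder.
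\end{abstract}

\section{Introduction}\label{sec:intro}

A seller must choose one outcome from a set $\F$: a matching of houses to families, say, or a site for a public project. Each of $m$ bidders has a private valuation over outcomes, drawn independently from a known distribution. The seller wants a \emph{Bayesian incentive compatible} (BIC), \emph{individually rational} (IR) mechanism of maximum expected revenue. When each valuation is described by one number, Myerson~\cite{Myerson81} reduces this problem to maximizing welfare with respect to modified, or \emph{virtual}, valuations.

Cai, Daskalakis and Weinberg~\cite{CDW12b} gave such a reduction for multi-dimensional valuations. With values scaled to $[0,1]$ and a black box that maximizes welfare over $\F$, they find an $\epsilon$-BIC mechanism of revenue $\opt-\epsilon$, in time polynomial in $1/\epsilon$ and the total number of types. Cai, Oikonomou, Velegkas and Zhao~\cite{COVZ21} single out two compromises in this theorem, the additive error and the approximate truthfulness, and ask whether they are inevitable. They remove the second. This paper is about the first.

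Both compromises come from estimating expectations by sampling. Two kinds of instance show why taking polynomially many more samples does not help.
\begin{enumerate}
\item \emph{Values at many scales.} Suppose the $j$-th of a bidder's $k$ types has probability about $2^{-j}$ and values about $2^{j-k}$. All scales contribute equally to her expected value, and $\opt$ is exponentially small in $k$. For inverse-polynomial $\epsilon$, a mechanism that charges nothing already earns $\opt-\epsilon$.
\item \emph{Types that are close together.} If two valuations differ by $2^{-k}$, then one of the two types has at most an $O(2^{-k})$ incentive not to imitate the other. This is far below the sampling error in the value that either type receives.
\end{enumerate}

\paragraph{Optimal Multi-Dimensional Mechanism Design.} We study the problem of~\cite{CDW12b}, with the general valuations allowed in~\cite{CDW13b,COVZ21}.

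\smallskip\noindent\framebox{\begin{minipage}{0.97\textwidth}
\textbf{Multi-Dimensional Mechanism Design Problem (MDMDP).} The input lists, for each bidder, finitely many nonnegative valuations on $\F$ and their probabilities. The set $\F$ is accessed through a black box for virtual welfare maximization. The goal is a BIC, IR mechanism with outcomes in $\F$ whose expected revenue is close to $\opt$, the maximum over all randomized BIC, interim IR mechanisms.
\end{minipage}}

\smallskip Our main result is stated formally as Theorems~\ref{thm:main} and~\ref{thm:always} in Section~\ref{sec:revenue}.

\begin{informaltheorem}
For every $\F$, an $\alpha$-approximate black box yields an exactly BIC mechanism of revenue at least $(1-\epsilon)\alpha\cdot\opt$. It runs in worst-case time polynomial in the total number of types, the bit complexity of the input, $1/\alpha$, $1/\epsilon$ and the running time of the black box. Its allocation rule is a distribution over virtual VCG allocation rules, and every payment lies between zero and the bidder's value for the chosen outcome.
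\end{informaltheorem}

With an exact black box this is a fully polynomial randomized approximation scheme (FPRAS) in the usual relative-error sense. It needs no bound on the spread of the values or the probabilities, and $\F$ need not be downward-closed. To our knowledge no multiplicative scheme was known for general $\F$, even with approximate truthfulness.

\paragraph{Sample Access and Limits.} If the probabilities can only be sampled, a type too rare to be observed may carry all the revenue, so additive error is the appropriate goal. The next result is Theorem~\ref{thm:sample}.

\begin{informaltheorem}
Suppose values lie in $[0,1]$ and the supports are known, but the prior can only be sampled. For every $\F$ there is a worst-case polynomial-time mechanism that is exactly BIC for the true prior and earns $\alpha\cdot\opt-\epsilon$.
\end{informaltheorem}

One might hope to remove the error altogether, as Myerson does. Theorem~\ref{thm:hard} rules this out.

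\begin{informaltheorem}
Unless $\mathrm{P}^{\#\mathrm{P}}=\mathrm{BPP}$, a $(1-\epsilon)$-optimal mechanism cannot be both computed and run in time polynomial in the input size and $\log(1/\epsilon)$. This holds with three outcomes and two types per bidder.
\end{informaltheorem}

\subsection{Related Work}

\subsubsection{Structural Results}
That distributions over virtual VCG allocation rules suffice for optimal revenue is the characterization theorem of~\cite{CDW12b}. Cai, Devanur and Weinberg~\cite{CDeW16} derive virtual valuations from Lagrange multipliers on the incentive constraints, and ours have that form. Expressing those constraints through interim utilities is classical; see Rochet~\cite{Rochet87}.

\subsubsection{Algorithmic Results}
Exact algorithms are known for special feasibility constraints~\cite{AFHHM12,CDW12a}. The general reduction of~\cite{CDW12b} was extended to approximate black boxes in~\cite{CDW13a} and to arbitrary valuations in~\cite{CDW13b}. Bhalgat, Gollapudi and Munagala~\cite{BGM13} replaced its ellipsoid method by multiplicative weights. All of these general reductions are $\epsilon$-BIC and have additive error.

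The closest work is~\cite{COVZ21}. It converts $\epsilon$-BIC mechanisms into BIC ones by matching bidders to surrogates, building on~\cite{BH11,HKM11,DW12} and on the Bernoulli factories of~\cite{DHKN17}. For values in $[0,1]$ it obtains a BIC, interim IR mechanism whose revenue is $\alpha\cdot\opt$ minus an additive term. For downward-closed outcome spaces it needs only samples from the prior and takes expected polynomial time. For general outcome spaces it needs the prior exactly.\footnote{Example~3 of~\cite{COVZ21} shows that samples do not suffice for a general conversion when outcomes can be discovered only by querying the given mechanism. There is no conflict with Theorem~\ref{thm:sample}, where we know the supports and can query the welfare black box.} Another conversion~\cite{CFPS20} assumes an oracle for interim quantities.

We borrow three further ideas. Hartline and Lucier~\cite{HL10} absorb sampling error by mixing in a strictly monotone rule, for single-parameter welfare maximization, and obtain relative error in the downward-closed case. A similar mixture appears in~\cite{NST12}. Daskalakis and Weinberg~\cite{DW12} obtain ex-post IR by charging a fraction of the realized value. Finally, we analyze our multiplier updates by the drift-plus-penalty method~\cite{Neely10}.

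\subsubsection{Hardness Results}
Gopalan, Nisan and Roughgarden~\cite{GNR15} show that computing the \emph{number} $\opt$ is $\#\mathrm{P}$-hard for a public project. In their instances Myerson's optimal mechanism is nevertheless easy to run. Daskalakis, Deckelbaum and Tzamos~\cite{DDT14} show that running an optimal mechanism is hard for a bidder with exponentially many types, and Liu, Liu and Wang~\cite{LLW26} prove hardness for i.i.d.\ values under dominant-strategy truthfulness. Our lower bound concerns running a BIC mechanism when the types are listed explicitly. Like~\cite{DDT14}, it makes the mechanism reveal the rank of a subset sum.

\subsection{Our Approach and Intermediate Results}

Our main idea is to make the error in each incentive constraint proportional to the distance between the two types involved. Earlier reductions compute a \emph{price} for each type. We compute a \emph{utility} $u_b$ instead: a bidder who reports $b$ pays her reported value for the realized outcome $x$, minus $u_b$. A bidder of type $a$ who reports $b$ then loses
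\[
u_a-u_b+\E[(v_b-v_a)(x)].
\]
The only quantity to be estimated is the mean of $v_b-v_a$. Its sampling error scales with the range of $v_b-v_a$, however large $v_a$ and $v_b$ are.

Section~\ref{sec:repair} gives a simple mechanism whose strict incentive for truthfulness is proportional to the same range. Running it with small probability therefore repairs all constraints at once. The resulting payments may be negative, and a symmetrization step corrects this.

Section~\ref{sec:algorithm} computes the utilities and the allocation rule. We first show that the range of each valuation, times its probability, is at most $\opt$. So errors that are small relative to these ranges are also small relative to $\opt$. We then run a primal-dual algorithm in which every constraint is normalized by its own range. Section~\ref{sec:revenue} combines the two parts, and Section~\ref{sec:hardness} proves the lower bound. The proofs for Sections~\ref{sec:notation} through~\ref{sec:revenue} are in the appendices.

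\section{Preliminaries and Notation}\label{sec:notation}

The set $\F$ of outcomes is finite and nonempty. Bidder $i$ has a finite set $T_i$ of types. We take these sets to be disjoint and write $T=\bigcup_iT_i$ and $K=|T|$. Type $a$ has a valuation $v_a:\F\to\mathbb{Q}_{\ge0}$, which we can evaluate, and a probability $q_a>0$. Bidder $i$'s type is drawn from the resulting distribution $\D_i$, and the prior is $\D=\times_i\D_i$. Bidders are quasi-linear and risk-neutral.

A \emph{virtual valuation} is a rational linear combination $f=\sum_aw_av_a$, specified by its coefficients, which may be negative. The black box $A$ is deterministic and returns an outcome with
\[
f(A(f))\ \ge\ \alpha\max_{x\in\F}f(x),
\]
for a known $\alpha\in(0,1]$. Its running time on coefficients of bit complexity $\ell$ is $rt_A(\ell)$. For additive bidders and $\alpha=1$, computing $A(f)$ is one call to the VCG black box of~\cite{CDW12b}. A \emph{virtual VCG allocation rule} assigns to each $b\in T_i$ a combination $f_b$ of bidder $i$'s valuations, and on the reports $t=(t_1,\ldots,t_m)$ selects $A(\sum_if_{t_i})$.

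For $b\in T_i$, we write $\E_b$ for expectation when bidder $i$ reports $b$ and the other reports are drawn from $\D_{-i}$, including the coins of the mechanism. Let $x$ be the outcome and $p_i$ bidder $i$'s payment. A mechanism is BIC if $\E_a[v_a(x)-p_i]\ge\E_b[v_a(x)-p_i]$ for all $i$ and $a,b\in T_i$. It is interim IR if the left side is always nonnegative. We call $\E_b[p_i]$ the \emph{interim payment} of $b$. The value $\opt$ is the optimum of a finite linear program, so it is attained. We say that payments are \emph{admissible} if $0\le p_i\le v_{t_i}(x)$ for all reports and all coin tosses. This implies ex-post IR. The benchmark $\opt$ is not restricted to admissible payments.

Let $L$ bound the length of an outcome's encoding, and the number of bits in the numerator and denominator of $\alpha$, of each $q_a$ and of each $v_a(x)$. We allow exact draws from explicit rational distributions; Theorem~\ref{thm:always} uses only fair coins. We use Hoeffding's inequality~\cite{Hoeffding63}: the mean of $N$ i.i.d.\ variables in an interval of length $\ell$ deviates from its expectation by at least $s$ in a given direction with probability at most $e^{-2Ns^2/\ell^2}$.

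\paragraph{Widths.} The \emph{width} of $f$ is $\omega(f)=\max_xf(x)-\min_xf(x)$. It is convenient to add a dummy type $\bot$ with $v_\bot\equiv0$, and to let
\[
P=\{(a,b):\ b\in T_i,\ a\in T_i\cup\{\bot\},\ a\ne b,\ \text{for some } i\},\qquad |P|\le K^2 .
\]
For $(a,b)\in P$ put $x^+_{ab}=A(v_b-v_a)$, $x^-_{ab}=A(v_a-v_b)$, and
\[
d_{ab}=\tfrac1\alpha\big[(v_b-v_a)(x^+_{ab})-(v_b-v_a)(x^-_{ab})\big],\qquad d_b=d_{\bot b}.
\]
Adding the guarantees of the two calls to $A$ gives the first inequality below, and the second is immediate:
\begin{equation}\label{eq:width}
\omega(v_b-v_a)\ \le\ d_{ab}\ \le\ \omega(v_b-v_a)/\alpha .
\end{equation}
In particular, $d_{ab}=0$ exactly when $v_a$ and $v_b$ differ by a constant. Such types can be merged.

\begin{lemma}\label{lem:merge}
Group each bidder's types into classes whose valuations differ by constants. Replace each class by its member with the smallest valuation, and give that member the probability of the class. The merged instance has optimal revenue at least $\opt$. Running a mechanism for it on the representatives of the reports preserves revenue, BIC, admissibility and the virtual VCG form.
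\end{lemma}

Merging increases $L$ only polynomially, and we assume from now on that it has been done. A nonzero width $\omega(v_b-v_a)$ is a signed sum of four values, so
\begin{equation}\label{eq:bits}
d_{ab}\ge2^{-4L}\ \text{ for distinct } a,b\in T_i,\qquad\text{while}\qquad v_b(x)\le2^L\ \text{ and }\ d_b\le2^L/\alpha .
\end{equation}

\section{From Relative Accuracy to Exact Truthfulness}\label{sec:repair}

We now define the notion of approximate truthfulness that our algorithm will achieve, and show that it can be made exact cheaply. Proofs are in Appendix~\ref{app:repair}.

\subsection{Promise Rules}

\begin{definition}
A \textbf{promise rule} $(X,u)$ consists of a possibly randomized allocation rule $X$ and a vector $u\in\mathbb{R}^T_{\ge0}$. On the reports $t$ it selects $x=X(t)$ and charges bidder $i$ the amount $v_{t_i}(x)-u_{t_i}$. Its expected revenue is $\rev(X,u)=\sum_bq_b\big(\E_b[v_b(X)]-u_b\big)$.
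\end{definition}

Set $u_\bot=0$, and for $(a,b)\in P$ define
\[
g_{ab}(x,u)=u_a-u_b+(v_b-v_a)(x),\qquad \bar g_{ab}(x,u)=\min\{g_{ab}(x,u),\,2d_{ab}\}.
\]
For a real type $a$, the quantity $\E_b[g_{ab}]$ is what $a$ loses by reporting $b$. For the dummy type, $g_{\bot b}$ is the payment of $b$. By~\eqref{eq:width}, as $x$ varies, each of $g_{ab}$ and $\bar g_{ab}$ stays in an interval of length at most $d_{ab}$.

\begin{definition}\label{def:accurate}
A promise rule is \textbf{$\delta$-accurate} for $\D$ if, for every $(a,b)\in P$,
\[
g_{ab}(x,u)\ge-2d_{ab}\ \text{ for all } x\in\F,\qquad\text{and}\qquad \E_b[\bar g_{ab}(X,u)]\ge-\delta d_{ab}.
\]
\end{definition}

\begin{observation}\label{obs:zero}
Take a BIC, interim IR mechanism with nonnegative interim payments, allocation rule $X$ and interim utilities $u$. Then $\E_b[g_{ab}(X,u)]\ge0$ for all $(a,b)\in P$, and $(X,u)$ is a $0$-accurate promise rule with the same revenue.
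\end{observation}

\subsection{A Strictly Truthful Mechanism}

The \emph{pair mechanism} $G$ picks $(a,b)\in P$ uniformly at random and computes
\[
\theta=\tfrac12\big[(v_a+v_b)(x^+_{ab})-(v_a+v_b)(x^-_{ab})\big].
\]
The bidder who owns $b$ is offered $x^+_{ab}$ at price $\max\{\theta,0\}$ and $x^-_{ab}$ at price $\max\{-\theta,0\}$. She receives the option that her reported type prefers, with ties going to $x^+_{ab}$. The other bidders are ignored and pay nothing.

\begin{lemma}\label{lem:pair}
$G$ has admissible payments, and its allocation rule is a distribution over virtual VCG allocation rules. Whatever the others report, a type $a$ that reports $b$ loses at least $\alpha d_{ab}/(2K^2)$ in expectation, and a bidder who reports $b$ pays exactly $\alpha d_b/2$ with probability at least $1/K^2$.
\end{lemma}

Fix $\gamma\in(0,1)$ and put
\begin{equation}\label{eq:sigma}
\sigma=\frac{\alpha\gamma}{4K^2},\qquad \mu=\frac{\sigma}{2}\,2^{-4L}.
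\end{equation}
Given a promise rule, let $M'$ run $G$ with probability $\gamma$ and the promise rule otherwise.

\begin{lemma}\label{lem:mix}
$M'$ never charges a bidder more than her reported value. If $(X,u)$ is $\sigma$-accurate, then in $M'$:
\begin{enumerate}
\item a type $a$ that reports $b$ loses at least $\sigma d_{ab}$ in expectation;
\item a bidder $i$ who reports $b$ always pays at least $-2d_b$, and $\E_b[\min\{p_i,2d_b\}]\ge\sigma d_b$;
\item the revenue is at least $(1-\gamma)\rev(X,u)$.
\end{enumerate}
\end{lemma}

\subsection{Admissible Payments}

The mechanism $M'$ is BIC and ex-post IR, but it sometimes pays the bidders. We would like to charge each bidder a fixed fraction of her realized value instead. The correct fraction is a ratio of two expectations that we cannot compute. We estimate it from a sample \emph{that includes the real outcome}, which by symmetry introduces no bias.

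Let $N=\lceil8\sigma^{-2}\ln(2^{L+1}/(\alpha\mu))\rceil$. The mechanism $M$ runs $M'$ on the reports and keeps its outcome $x^1$. Suppose bidder $i$ reported $b$ and $M'$ charged her $\pi^1$. Then $M$ simulates $M'$ a further $N-1$ times, with her report fixed to $b$ and fresh draws from $\D_{-i}$. This gives outcomes and payments $(x^2,\pi^2),\ldots,(x^N,\pi^N)$. It charges her
\begin{equation}\label{eq:pay}
p_i=v_b(x^1)\cdot\frac{\max\{0,\sum_j\pi^j\}}{\sum_jv_b(x^j)},
\end{equation}
where the fraction is read as $0$ if its denominator vanishes. Note that $M$ uses $\D$ only through samples.

\begin{proposition}\label{prop:repair}
For every promise rule, $M$ has admissible payments and the same allocation rule as $M'$. If $(X,u)$ is $\sigma$-accurate, then every misreport in $M$ loses at least $\mu$ in expectation, and the revenue of $M$ is at least $(1-\gamma)\rev(X,u)$.
\end{proposition}

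\section{Algorithms for Promise Rules}\label{sec:algorithm}

It remains to find an accurate promise rule of high revenue. Proofs are in Appendix~\ref{app:algorithm}.

\subsection{The Scale of the Optimal Revenue}

Define the efficiently computable quantities
\[
H_i=\min_{b\in T_i}\frac{v_b(A(v_b))}{\alpha},\qquad S=\sum_iH_i+\sum_{b\in T}q_bd_b .
\]

\begin{lemma}\label{lem:scale}
In every BIC, interim IR mechanism, the interim payment of $b\in T_i$ is at most $H_i+d_b$. Moreover, $\opt\le S\le2K\cdot\opt/\alpha$.
\end{lemma}

If $S=0$, a fixed outcome with no payments is optimal, so we assume $S>0$. The next lemma supplies a benchmark that the black box beats on every profile.

\begin{lemma}\label{lem:bench}
Every optimal mechanism has nonnegative interim payments. There is a BIC, interim IR mechanism with nonnegative interim payments and revenue $\alpha\cdot\opt$, whose allocation rule $X^\circ$ satisfies $f(A(f))\ge\E[f(X^\circ(t))]$ for every virtual valuation $f$ and every profile $t$.
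\end{lemma}

\subsection{A Primal-Dual Algorithm}

Fix any outcome $x_0$ returned by $A$, and let
\[
\Delta_{ab}(x)=(v_b-v_a)(x)-(v_b-v_a)(x_0).
\]
Then $|\Delta_{ab}(x)|\le d_{ab}$ and $g_{ab}(x,u)=g_{ab}(x_0,u)+\Delta_{ab}(x)$. This splits each constraint into a part that we control exactly and a small part that we must estimate. The exact part is handled by the explicit polytope $U$ of all $(u,y)\in\mathbb{R}^T_{\ge0}\times\mathbb{R}^P$ with
\begin{align*}
-d_{ab}\le y_{ab}&\le\min\{d_{ab},\,g_{ab}(x_0,u)\} &&\text{for all }(a,b)\in P,\\
g_{\bot b}(x_0,u)&\le H_i+2d_b &&\text{for all } i \text{ and } b\in T_i .
\end{align*}
The remaining constraints are $y_{ab}+\E_b[\Delta_{ab}(X)]\ge0$. They are trivial unless $(a,b)$ lies in $P_+=\{(a,b)\in P:d_{ab}>0\}$. For such pairs, dividing by $d_{ab}$ puts the left side in $[-2,2]$. Algorithm~\ref{alg:main} keeps a multiplier for each of these normalized constraints.

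\begin{algorithm}[ht]
\caption{Computing a $\delta$-accurate promise rule, for an integer $1/\delta$.}\label{alg:main}
\begin{algorithmic}[1]
\STATE Set $W=5K^2/\delta$, $J=160K^2/\delta^3$, $\kappa=\delta/8$, $N_0=\lceil32\delta^{-2}\ln(2JK^2/\eta)\rceil$, and $\lambda^1=0\in\mathbb{R}^{P_+}$.
\FOR{$s=1,\ldots,J$}
\STATE Let $X^s$ be the virtual VCG allocation rule given by
\[
f^s_b=\frac WS\,v_b+\frac1{q_b}\sum_{a:(a,b)\in P_+}\frac{\lambda^s_{ab}}{d_{ab}}\,(v_b-v_a).
\]
\STATE Let $(u^s,y^s)$ be a vertex of $U$ maximizing $\sum_{(a,b)\in P_+}\lambda^s_{ab}y_{ab}/d_{ab}-(W/S)\sum_bq_bu_b$.\label{step:lp}
\STATE For each $i$ and $b\in T_i$, run $X^s$ on $N_0$ fresh profiles $(b,t_{-i})$ with $t_{-i}\sim\D_{-i}$. For $(a,b)\in P_+$, let $\tilde z^s_{ab}$ be the average of $(y^s_{ab}+\Delta_{ab}(x))/d_{ab}$ over the resulting outcomes $x$.
\STATE Let $\hat z^s_{ab}$ be the least multiple of $\kappa$ that is at least $\tilde z^s_{ab}+\kappa$. Set $\lambda^{s+1}_{ab}=\max\{0,\lambda^s_{ab}-\hat z^s_{ab}\}$.
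\ENDFOR
\STATE Output the uniform mixture $X$ of $X^1,\ldots,X^J$, and $u=\frac1J\sum_su^s$.
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:alg}
With probability at least $1-\eta$, the output of Algorithm~\ref{alg:main} is $\delta$-accurate and satisfies $\rev(X,u)\ge\alpha\cdot\opt-\delta S$. The algorithm always makes $O(K^3\delta^{-5}\log(2K/(\delta\eta)))$ calls to $A$, on coefficients of bit complexity $\poly(K,L,\log(1/\delta))$. Its remaining work takes time $\poly(K,L,1/\delta,\log(1/\eta))$.
\end{proposition}

\section{Revenue-Maximizing Mechanisms}\label{sec:revenue}

We can now state our main theorems, which are proved in Appendix~\ref{app:revenue}. In all three, \emph{polynomial time} means worst-case time polynomial in
\[
K,\quad L,\quad 1/\alpha,\quad 1/\epsilon\quad\text{and}\quad rt_A\big(\poly(K,L,\log(1/\epsilon))\big),
\]
and also in $\log(1/\eta)$ in Theorem~\ref{thm:main}. In all three, the allocation rule is a distribution over virtual VCG allocation rules.

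\begin{theorem}\label{thm:main}
For all $\F$, $\D$ and $\epsilon,\eta\in(0,1)$, a randomized algorithm with black-box access to $A$ outputs in polynomial time a mechanism that runs in polynomial time and has admissible payments. With probability at least $1-\eta$, the mechanism is exactly BIC and its revenue is at least $(1-\epsilon)\alpha\cdot\opt$.
\end{theorem}

Because the incentives are strict, they can absorb the failure probability too. The construction then becomes part of the mechanism, and no caveat remains.

\begin{theorem}\label{thm:always}
For all $\F$, $\D$ and $\epsilon\in(0,1)$, there is an exactly BIC mechanism with admissible payments and revenue at least $(1-\epsilon)\alpha\cdot\opt$. Given the instance, $\epsilon$, the reports and black-box access to $A$, one algorithm runs this mechanism in polynomial time using only fair coins.
\end{theorem}

\begin{theorem}\label{thm:sample}
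Suppose all values lie in $[0,1]$, the supports $T_i$ are known, and each $\D_i$ is available only through samples. For all $\F$ and $\epsilon\in(0,1)$, there is a polynomial-time mechanism with sample access to $\D$ that is exactly BIC for $\D$, has admissible payments, and earns at least $\alpha\cdot\opt-\epsilon$. Here $L$ need not bound the bit complexity of the probabilities.
\end{theorem}

\begin{remark}
For $n$ items with values in $[0,1]$ we have $\opt\le mn$. Applying Theorem~\ref{thm:main} with error $\epsilon/(mn)$ therefore recovers the revenue guarantee of the main theorem of~\cite{CDW12b}. We do not address that paper's extensions to budgets, item symmetries or correlated bidders, nor continuous type spaces. We have not tried to optimize the polynomials.
\end{remark}

\section{Hardness of Exponentially Small Error}\label{sec:hardness}

In this section the items are three public projects, exactly one of which must be built. Each bidder is additive and has two equally likely types. Welfare maximization is trivial here.

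\begin{theorem}\label{thm:hard}
Suppose that, on such instances, a randomized algorithm outputs a mechanism that with probability at least $9/10$ is BIC, interim IR and earns at least $(1-\epsilon)\opt$. If the algorithm and the mechanism both run in time polynomial in the input size and $\log(1/\epsilon)$, then $\mathrm{P}^{\#\mathrm{P}}=\mathrm{BPP}$.
\end{theorem}

\begin{proof}
Let $w_1,\ldots,w_r$ be positive integers with distinct subset sums, and let $1\le k\le2^r$. We build an instance whose near-optimal mechanisms reveal whether a set $I\subseteq[r]$ is among the $k$ heaviest. Put $\rho=k/2^r$ and $C=r+2\sum_jw_j$. Bidder $j\in[r]$ values project~1 at $\ell_j=1+w_j$ or $h_j=1+2w_j$, and the other projects at zero. Bidder $0$ has the types
\[
v_a=(C,\ C,\ 0),\qquad v_b=\big((2-\rho)C,\ (1-\rho)C,\ 4C\big).
\]

\emph{An upper bound.} Consider any bidder, with types $c,c'$ and interim payments $p_c,p_{c'}$, and any $\lambda\in[0,1]$. BIC and IR give
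\begin{equation}\label{eq:two}
p_c\le\E_c[v_c],\qquad p_{c'}\le\E_{c'}[v_{c'}]-\lambda\big(\E_c[v_{c'}]-p_c\big).
\end{equation}
Hence $p_c+p_{c'}\le\E_c[v_c-\lambda(v_{c'}-v_c)]+\E_{c'}[v_{c'}]$.

Let $\phi(I)=r+2\sum_{j\in I}w_j$, and let $\tau$ be one less than the $k$-th largest value of $\phi$, so that $0\le\tau\le C$. Apply the bound to each bidder $j$ with $c$ her low type and $\lambda=1$. Apply it to bidder $0$ with $c=a$ and $\lambda=\tau/C$. Summing, the revenue is at most $\E[\Phi_t(x)]$, where, if $I$ is the set of high bidders,
\[
\Phi_{(a,I)}=\big(C+\rho\tau+\phi(I)-\tau,\ \ C+\rho\tau,\ \ -4\tau\big),\qquad
\Phi_{(b,I)}=\big((2-\rho)C+\phi(I),\ \ (1-\rho)C,\ \ 4C\big).
\]
On $(b,I)$ the maximizer is project~3. On $(a,I)$ it is project~1 if $I$ is among the $k$ heaviest sets, and project~2 otherwise. In every case the maximizer beats both other projects by at least~$1$.

\emph{The bound is attained.} Always build the maximizer. Charge type $a$ the price $C$ and type $b$ the price $4C$. Both have utility zero. Type $a$ would lose by reporting $b$, and type $b$ would obtain $\rho(2-\rho)C+(1-\rho)^2C-C=0$ by reporting $a$.

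For bidder $j$, let $z_\ell$ and $z_h$ be the interim probabilities of project~1 when she reports low and high. The $k$ heaviest sets are closed under adding elements, so $z_\ell\le z_h$. Charge her $\ell_jz_\ell$ and $\ell_jz_\ell+h_j(z_h-z_\ell)$, respectively. This mechanism is BIC and interim IR, and~\eqref{eq:two} is tight for every bidder. Thus $\opt=\E[\max_x\Phi_t(x)]\le4C$.

\emph{The reduction.} Take $\epsilon=2^{-(r+1)}/(40C)$. Every profile has probability $2^{-(r+1)}$. So on every profile, a $(1-\epsilon)$-optimal mechanism builds the maximizer with probability at least $9/10$. Computing the mechanism and running it on $(a,I)$ therefore decides, with probability at least $0.81$, whether $I$ is among the $k$ heaviest sets. Repetition and binary search on $k$ give the number of sets lighter than $I$.

Finally, given positive integers $c_1,\ldots,c_r$, put $w_j=2^rc_j+2^{j-1}$. The subset sums of $w$ are distinct. A set is lighter than $\{r\}$ exactly when it is a subset $I$ of $[r-1]$ with $\sum_{j\in I}c_j\le c_r$. Counting these sets is the problem of counting knapsack solutions, which is $\#\mathrm{P}$-hard (see, e.g.,~\cite{GNR15}).
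\end{proof}

\appendix

\section{Details from Preliminaries}\label{app:prelims}

\begin{prevproof}{Lemma}{lem:merge}
Types in one class rank all lotteries over outcomes and payments identically. Take an optimal mechanism for the original instance. In the merged instance, replace each report by a random member of its class, drawn from $\D_i$ conditioned on that class, and run the optimal mechanism. Its input is distributed as $\D$, so the revenue is $\opt$ and each bidder faces the same distribution of other reports as before. For a representative, reporting any member of her own class was a best response, because it was one for that member. So truthful reporting is optimal and gives her the same nonnegative utility as before.

Conversely, take a mechanism for the merged instance and run it on representatives. Each type ranks reports as her representative does, and her value for each outcome is at least as large. So BIC and admissibility carry over, and the revenue is unchanged. A virtual VCG allocation rule extends by giving each type its representative's virtual valuation.
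\end{prevproof}

\section{Omitted Proofs from Section~\ref{sec:repair}}\label{app:repair}

\begin{prevproof}{Observation}{obs:zero}
Interim IR gives $u\ge0$. The interim payment of $b$ is $\E_b[v_b(X)]-u_b$, so the revenues agree. The inequality $\E_b[g_{ab}]\ge0$ is the BIC constraint when $a\ne\bot$, and nonnegativity of the interim payment when $a=\bot$.

Since $g_{ab}(\cdot,u)$ stays in an interval of length $d_{ab}$, it is at least $-d_{ab}$ everywhere. If it never exceeds $2d_{ab}$, then $\bar g_{ab}=g_{ab}$. Otherwise it is positive everywhere, and so $\bar g_{ab}\ge0$. In both cases $\E_b[\bar g_{ab}]\ge0$.
\end{prevproof}

\begin{prevproof}{Lemma}{lem:pair}
Fix the chosen pair $(a,b)$. One bidder receives her preferred option from a fixed menu and the other reports are ignored, so truthful reporting is optimal for everyone. Both prices are nonnegative and one is zero. Values are nonnegative, so the preferred option costs at most its reported value. Hence payments are admissible. To realize the rule as a virtual VCG allocation rule, give each type of this bidder the virtual valuation $v_b-v_a$ or $v_a-v_b$, according to its choice, and give all other types zero.

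The price of $x^+_{ab}$ minus that of $x^-_{ab}$ is $\theta$, and
\[
v_b(x^+_{ab})-v_b(x^-_{ab})-\theta=\frac{\alpha d_{ab}}2,\qquad v_a(x^+_{ab})-v_a(x^-_{ab})-\theta=-\frac{\alpha d_{ab}}2 .
\]
So the report $b$ receives $x^+_{ab}$, and a real type $a$ loses $\alpha d_{ab}/2$ by making that report. If $a=\bot$, then $\theta=\alpha d_b/2$, and the report $b$ pays this amount. Each pair is chosen with probability at least $1/K^2$.
\end{prevproof}

\begin{prevproof}{Lemma}{lem:mix}
The first claim follows from $u\ge0$ and Lemma~\ref{lem:pair}. A type $a$ that reports $b$ loses at least
\[
\gamma\cdot\frac{\alpha d_{ab}}{2K^2}+(1-\gamma)\E_b[g_{ab}]\ \ge\ 2\sigma d_{ab}-\sigma d_{ab}=\sigma d_{ab}.
\]
A bidder who reports $b$ pays a nonnegative amount in $G$, and pays $g_{\bot b}\ge-2d_b$ in the promise rule. Moreover,
\[
\E_b[\min\{p_i,2d_b\}]\ \ge\ \gamma\cdot\frac{\alpha d_b}{2K^2}+(1-\gamma)\E_b[\bar g_{\bot b}]\ \ge\ \sigma d_b .
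\]
The revenue bound holds because $G$ has nonnegative revenue.
\end{prevproof}

\begin{prevproof}{Proposition}{prop:repair}
By Lemma~\ref{lem:mix}, $\pi^j\le v_b(x^j)$ for every $j$. So the fraction in~\eqref{eq:pay} lies in $[0,1]$, and payments are admissible. The outcome is that of $M'$.

Now suppose that bidder $i$ reports $b$ and the others are truthful. The $N$ pairs $(x^j,\pi^j)$ are then i.i.d. The fraction in~\eqref{eq:pay} is symmetric in these pairs, so we may replace $v_b(x^1)$ by $\frac1N\sum_jv_b(x^j)$ without changing the expectation. Write $\bar\pi=\frac1N\sum_j\pi^j$, and note that $\bar\pi\le0$ whenever the denominator vanishes. We obtain
\[
\E_b[p_i]=\E[\max\{0,\bar\pi\}]=\E[\pi^1]+\beta_b,\qquad\text{where }\ \beta_b=\E[\max\{0,-\bar\pi\}]\ge0 .
\]

Assume that $(X,u)$ is $\sigma$-accurate. If $d_b=0$, then every $\pi^j$ is nonnegative and $\beta_b=0$. Otherwise, by Lemma~\ref{lem:mix}, the variables $\min\{\pi^j,2d_b\}$ lie in $[-2d_b,2d_b]$ and have mean at least $\sigma d_b$. Hoeffding's inequality gives $\Pr[\bar\pi<0]\le e^{-N\sigma^2/8}$. Since $\bar\pi\ge-2d_b$, the choice of $N$ and~\eqref{eq:bits} give
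\[
\beta_b\le2d_b\,e^{-N\sigma^2/8}\le\mu .
\]
So in passing from $M'$ to $M$, each interim payment rises by an amount in $[0,\mu]$. Revenue does not fall. A type $a$ that reports $b$ still loses at least $\sigma d_{ab}-\mu$, which is at least $\mu$ by~\eqref{eq:bits} and~\eqref{eq:sigma}.
\end{prevproof}

\section{Omitted Proofs from Section~\ref{sec:algorithm}}\label{app:algorithm}

\begin{prevproof}{Lemma}{lem:scale}
Let $c\in T_i$ attain the minimum in $H_i$. By IR, the interim payment of $c$ is at most $\max_xv_c(x)\le H_i$. Since $b$ does not gain by reporting $c$, her interim payment exceeds that of $c$ by at most $\omega(v_b)\le d_b$. This proves the first claim. Taking expectations and summing over bidders gives $\opt\le S$.

For the other direction we use two mechanisms that consult only bidder $i$ and charge the others nothing. Both are BIC and IR, because values are nonnegative.

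The first lets her choose any outcome and charges $\min_{b\in T_i}\max_xv_b(x)$, which is at least $\alpha H_i$. The second fixes $b\in T_i$ and offers a minimizer of $v_b$ for free and a maximizer of $v_b$ at price $\omega(v_b)$, with ties going to the maximizer. It earns at least $q_b\,\omega(v_b)\ge\alpha q_bd_b$. So each of the $m+K\le2K$ terms of $S$ is at most $\opt/\alpha$.
\end{prevproof}

\begin{prevproof}{Lemma}{lem:bench}
Suppose that bidder $i$'s smallest interim payment is $-c<0$, and add $c$ to all her payments. BIC is unaffected. Interim IR still holds, since some report now has interim payment zero and values are nonnegative. Revenue rises, so the mechanism was not optimal.

If $\alpha=1$, any optimal mechanism satisfies the second claim. Suppose $\alpha<1$, and take $f_0=-\sum_av_a$. From $\max f_0\ge f_0(A(f_0))\ge\alpha\max f_0$ we get $\max f_0\ge0$. Thus some outcome has value zero for every type. Run an optimal mechanism with probability $\alpha$, and otherwise select this outcome and charge nothing. All interim utilities and payments are scaled by $\alpha$, and $\E[f(X^\circ(t))]\le\alpha\max f\le f(A(f))$ for every $f$ and $t$.
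\end{prevproof}

The next two lemmas prepare for the analysis of Algorithm~\ref{alg:main}. Let $u^\circ$ be the vector of interim utilities of the benchmark in Lemma~\ref{lem:bench}, and put $y^\circ_{ab}=\min\{d_{ab},g_{ab}(x_0,u^\circ)\}$.

\begin{lemma}\label{lem:U}
The set $U$ is bounded and contains $(u^\circ,y^\circ)$, and $y^\circ_{ab}+\E_b[\Delta_{ab}(X^\circ)]\ge0$ for all $(a,b)\in P$. Every $(u,y)\in U$ satisfies $\rev(X,u)\le3S$ for every allocation rule $X$, and
\begin{equation}\label{eq:lower}
\bar g_{ab}(x,u)\ \ge\ y_{ab}+\Delta_{ab}(x)\ \ge\ -2d_{ab}\qquad\text{for all }x\in\F\text{ and }(a,b)\in P .
\end{equation}
\end{lemma}

\begin{proof}
The constraints for $(\bot,b)$ give $u_b\le v_b(x_0)+d_b$, so $U$ is bounded.

By Observation~\ref{obs:zero}, $g_{ab}(x_0,u^\circ)\ge-\E_b[\Delta_{ab}(X^\circ)]$. The same lower bound holds for $d_{ab}$. Hence $y^\circ_{ab}\ge-\E_b[\Delta_{ab}(X^\circ)]\ge-d_{ab}$. Also, $g_{\bot b}(x_0,u^\circ)$ is within $d_b$ of the interim payment of $b$, so it is at most $H_i+2d_b$ by Lemma~\ref{lem:scale}. Thus $(u^\circ,y^\circ)\in U$.

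Now let $(u,y)\in U$. Then $g_{\bot b}(x,u)\le H_i+3d_b$ for every $x$, which gives $\rev(X,u)\le3S$. The sum $y_{ab}+\Delta_{ab}(x)$ lies in $[-2d_{ab},2d_{ab}]$ and is at most $g_{ab}(x_0,u)+\Delta_{ab}(x)=g_{ab}(x,u)$. This proves~\eqref{eq:lower}.
\end{proof}

For round $s$, write $R_s=\rev(X^s,u^s)$ and $z^s_{ab}=\big(y^s_{ab}+\E_b[\Delta_{ab}(X^s)]\big)/d_{ab}$ for $(a,b)\in P_+$.

\begin{lemma}\label{lem:round}
In every round, $\lambda^s\cdot z^s\ge(W/S)(\alpha\cdot\opt-R_s)$.
\end{lemma}

\begin{proof}
Consider the Lagrangian
\[
\Lambda(X,u,y)=\frac WS\,\rev(X,u)+\sum_{(a,b)\in P_+}\frac{\lambda^s_{ab}}{d_{ab}}\big(y_{ab}+\E_b[\Delta_{ab}(X)]\big).
\]
Collecting terms, $\Lambda$ is the sum of a constant, the objective of Step~\ref{step:lp}, and
\[
\sum_{b\in T}q_b\,\E_b[f^s_b(X)]=\E_{t\sim\D}\Big[\sum_if^s_{t_i}(X(t))\Big].
\]
By Lemma~\ref{lem:bench}, applied on each profile, the last expression is at least as large at $X^s$ as at $X^\circ$. By Lemma~\ref{lem:U}, the objective of Step~\ref{step:lp} is at least as large at $(u^s,y^s)$ as at $(u^\circ,y^\circ)$. Hence
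\[
\frac WS\,R_s+\lambda^s\cdot z^s=\Lambda(X^s,u^s,y^s)\ \ge\ \Lambda(X^\circ,u^\circ,y^\circ)\ \ge\ \frac WS\,\alpha\cdot\opt ,
\]
where the last step uses $\lambda^s\ge0$ and Lemma~\ref{lem:U}.
\end{proof}

\begin{prevproof}{Proposition}{prop:alg}
\emph{Estimates.} Conditioned on the earlier rounds, $\tilde z^s_{ab}$ is the mean of $N_0$ i.i.d.\ variables with expectation $z^s_{ab}$ in an interval of length at most $1$. So it differs from $z^s_{ab}$ by more than $\kappa$ with probability at most $2e^{-2N_0\kappa^2}\le\eta/(JK^2)$. By a union bound, with probability at least $1-\eta$,
\[
z^s_{ab}\le\hat z^s_{ab}\le z^s_{ab}+3\kappa\qquad\text{for all } s \text{ and } (a,b)\in P_+ .
\]
Assume that this holds. In any case $|\hat z^s_{ab}|\le2+2\kappa\le3$.

\emph{Drift.} Using $\lambda^s\ge0$, $\hat z^s\ge z^s$ and Lemma~\ref{lem:round},
\[
\|\lambda^{s+1}\|_2^2\ \le\ \|\lambda^s\|_2^2-2\lambda^s\cdot\hat z^s+9K^2\ \le\ \|\lambda^s\|_2^2+\frac{2W}S(R_s-\alpha\cdot\opt)+9K^2 .
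\]
The average of the $R_s$ is $\rev(X,u)$. Summing over $s$ therefore gives
\begin{equation}\label{eq:drift}
0\ \le\ \frac{\|\lambda^{J+1}\|_2^2}J\ \le\ \frac{2W}S\big(\rev(X,u)-\alpha\cdot\opt\big)+9K^2 .
\end{equation}

\emph{Revenue.} By~\eqref{eq:drift}, $\rev(X,u)\ge\alpha\cdot\opt-9K^2S/(2W)\ge\alpha\cdot\opt-\delta S$.

\emph{Accuracy.} Let $y=\frac1J\sum_sy^s$, so that $(u,y)\in U$ by convexity. Since $\rev(X,u)\le3S$, inequality~\eqref{eq:drift} gives $\|\lambda^{J+1}\|_2^2\le J(6W+9K^2)\le39K^2J/\delta$. By the choice of $J$, every coordinate satisfies $\lambda^{J+1}_{ab}/J\le\delta/2$. The update rule implies $\lambda^{J+1}_{ab}\ge-\sum_s\hat z^s_{ab}$. So for $(a,b)\in P_+$,
\[
\frac{y_{ab}+\E_b[\Delta_{ab}(X)]}{d_{ab}}=\frac1J\sum_sz^s_{ab}\ \ge\ -\frac\delta2-3\kappa\ \ge\ -\delta .
\]
For the other pairs, $y_{ab}=0$ and $\Delta_{ab}\equiv0$. Both conditions of Definition~\ref{def:accurate} now follow from~\eqref{eq:lower}.

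\emph{Running time.} There are $O(K^2)$ calls to $A$ to compute $d$, $H$ and $x_0$, and $JKN_0$ calls in the loop. Each multiplier is a multiple of $\kappa$ in $[0,3J]$, so the coefficients of $f^s_b$ have bit complexity $\poly(K,L,\log(1/\delta))$. Step~\ref{step:lp} is an explicit linear program of polynomial size, and the vertices of $U$ have bit complexity $\poly(K,L)$. All remaining steps average polynomially many numbers of polynomial bit complexity.
\end{prevproof}

\section{Proofs from Section~\ref{sec:revenue}}\label{app:revenue}

By decreasing $\epsilon$ if necessary, we assume that $1/\epsilon$ is an integer. We work in the merged instance and transfer the results back by Lemma~\ref{lem:merge}.

\begin{prevproof}{Theorem}{thm:main}
Let $\gamma=\epsilon/2$, define $\sigma$ and $\mu$ by~\eqref{eq:sigma}, and let $\delta=1/\lceil1/(\alpha\sigma)\rceil\le\alpha\sigma$. Run Algorithm~\ref{alg:main}, and output the mechanism $M$ of Proposition~\ref{prop:repair} for the resulting promise rule. Its payments are always admissible. Its allocation rule mixes $X$ with that of $G$, so it is a distribution over virtual VCG allocation rules.

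By Proposition~\ref{prop:alg}, with probability at least $1-\eta$ the promise rule is $\sigma$-accurate and has revenue at least $\alpha\cdot\opt-\delta S$. By Lemma~\ref{lem:scale},
\[
\delta S\le2K\sigma\cdot\opt\le\tfrac\gamma2\,\alpha\cdot\opt .
\]
On this event, Proposition~\ref{prop:repair} shows that
\begin{equation}\label{eq:good}
\text{every misreport loses at least }\mu,\quad\text{and the revenue is at least }\big(1-\tfrac{3\epsilon}4\big)\alpha\cdot\opt ,
\end{equation}
because $(1-\gamma)(1-\gamma/2)\ge1-3\epsilon/4$. Finally, $1/\delta$ and $N$ are polynomial in $K$, $L$, $1/\alpha$ and $1/\epsilon$, and one run of $M$ makes at most $mN$ calls to $A$.
\end{prevproof}

\begin{prevproof}{Theorem}{thm:always}
With the parameters above, take
\[
\eta=\min\Big\{\frac\epsilon8,\ \ \frac{\mu}{10\cdot2^L},\ \ \frac{\epsilon\alpha^2S}{16Km\,2^L}\Big\}.
\]
Then $\log(1/\eta)=\poly(K,L,\log(1/\epsilon))$. After collecting the reports, construct $M$ as in Theorem~\ref{thm:main} with fresh coins, and run it. The construction does not depend on the reports, and~\eqref{eq:good} holds with probability at least $1-\eta$.

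Even when it fails, payments are admissible. So a truthful bidder has utility at least $0$, a lying bidder has utility at most $2^L$, and revenue is nonnegative. Overall, every misreport loses at least $(1-\eta)\mu-\eta2^L$, and the revenue is at least $(1-7\epsilon/8)\alpha\cdot\opt$.

The procedure makes polynomially many draws from explicit distributions. Round their probabilities to dyadic rationals of polynomial length, so that the total variation errors add up to at most $\eta$. Each draw can now be made with a bounded number of fair coins. Payments remain admissible. Utilities lie in $[-2^L,2^L]$, so each expected utility moves by at most $2\eta2^L$. Every misreport therefore still loses at least $(1-\eta)\mu-5\eta2^L>0$. Revenue falls by at most $\eta m2^L$, which is at most $\epsilon\alpha\cdot\opt/8$ by Lemma~\ref{lem:scale}.
\end{prevproof}

\begin{prevproof}{Theorem}{thm:sample}
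Merging, the widths and the mechanism of Proposition~\ref{prop:repair} need only the valuations and samples from $\D$. If all valuations vanish there is nothing to prove. Otherwise let $\gamma=\epsilon/(4m)$, define $\sigma$ and $\mu$ by~\eqref{eq:sigma}, and put
\[
\delta=1/\lceil2/(\alpha\sigma)\rceil,\qquad\eta=\min\{\gamma,\mu/4\}.
\]
Draw $N_1$ samples from each $\D_i$. If $a\in T_i$ is seen $n_a$ times, set $\hat q_a=(n_a+1)/(N_1+|T_i|)>0$. By Hoeffding's inequality, some $N_1=\poly(K,1/\delta,\log(1/\eta))$ ensures that $|\hat q_a-q_a|\le\delta/K$ for all $a$, with probability at least $1-\eta/2$. Assume that this holds. The resulting product distribution $\hat\D$ is then within total variation distance $\delta$ of $\D$, and likewise $\hat\D_{-i}$ of $\D_{-i}$.

Consider a promise rule that is $\delta'$-accurate for one of the two priors. It is $(\delta'+\delta)$-accurate for the other, since $\bar g_{ab}(\cdot,u)$ stays in an interval of length $d_{ab}$. Also, $d_b\le1/\alpha$, so its total payment lies in $[-2m/\alpha,m]$. Its revenues under the two priors therefore differ by at most $3m\delta/\alpha$.

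By Lemma~\ref{lem:bench} and Observation~\ref{obs:zero}, an optimal mechanism for $\D$ gives a $0$-accurate promise rule for $\D$. This rule is $\sigma$-accurate for $\hat\D$. Applying Lemma~\ref{lem:mix} under $\hat\D$ and using $\opt(\D)\le m$, we get
\[
\opt(\hat\D)\ \ge\ \opt(\D)-\gamma m-3m\delta/\alpha .
\]

Now run Algorithm~\ref{alg:main} on $\hat\D$ with failure probability $\eta/2$. For this instance $0<S\le2m/\alpha$. If the algorithm succeeds, its output is $2\delta$-accurate for $\D$, and hence $\sigma$-accurate. Its revenue under $\D$ is at least
\[
\alpha\cdot\opt(\hat\D)-5m\delta/\alpha\ \ge\ \alpha\cdot\opt(\D)-\gamma m-8m\delta/\alpha\ \ge\ \alpha\cdot\opt(\D)-2\gamma m ,
\]
where we used $\delta/\alpha\le\sigma/2\le\gamma/8$. Apply Proposition~\ref{prop:repair}, using samples from the true prior. With probability at least $1-\eta$, every misreport in the resulting mechanism loses at least $\mu$ under $\D$, and the revenue is at least $\alpha\cdot\opt(\D)-3\gamma m$.

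As before, we perform the whole construction inside the mechanism. Payments are always admissible and values are at most $1$. So every misreport loses at least $(1-\eta)\mu-\eta>0$, and the revenue is at least $\alpha\cdot\opt(\D)-3\gamma m-\eta m\ge\alpha\cdot\opt(\D)-\epsilon$.
\end{prevproof}

\end{document}
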